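\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remarks}[thm]{Remarks}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\ZG}{\mathbb{Z}[G]}
\newcommand{\ZpG}{\mathbb{Z}_p[G]}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
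\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\tf}{\mathrm{tf}}

\title{Every integral representation is a direct summand of a Mordell-Weil group of any given abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A$ be a non-zero abelian variety over a number field and $G$ a finite group. We prove that every $\ZG$-lattice is a direct summand of $A(F)$ for infinitely many unramified Galois extensions of number fields $F/k$ with group $G$. It follows that the indecomposable summands of the modules $\Zp\otimes A(F)$ have bounded rank only if the Sylow $p$-subgroups of $G$ are cyclic of order at most $p^2$. The results are unconditional. The proof expresses the splitting of a lattice of points as the insolubility of finitely many trace equations, and then constructs a Brauer-Manin obstruction to each of them.
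\end{abstract}

\section{Introduction}\label{intro}

Let $A$ be a non-zero abelian variety over a number field $K$, for instance an elliptic curve over $\QQ$, and let $G$ be a finite group. Each Galois extension of number fields $F/k$ with $K\subseteq k$ and with group $G$ gives rise to a finitely generated $\ZG$-module $A(F)$. We are concerned with the corresponding inverse problem: which lattices are direct summands of these modules?

For a prime $p$ this includes the question of which indecomposable $\ZpG$-lattices appear in the Krull-Schmidt decomposition of some $\Zp\otimes A(F)$. Unless the Sylow $p$-subgroups of $G$ are cyclic of order at most $p^2$ there are infinitely many candidates, and for most groups no classification of them is available.

Earlier work on the subject has produced restrictions. For cyclic $p$-groups, Yakovlev \cite{yakovlev} showed that a lattice is determined, up to permutation summands, by its Tate cohomology. Burns, Macias Castillo and Wuthrich \cite{bmw} combine this with arithmetic duality to restrict, in terms of Tate-Shafarevich groups, the indecomposable lattices that occur in Selmer groups. Macias Castillo \cite{macias} controls the decomposition of $\Zp\otimes A(F)$ by Iwasawa-theoretic invariants. Vavasour and Wuthrich \cite{vw} determine it in many cyclic and dihedral cases, and point out that the structure over $\ZG$ has received less attention. Existence results such as those of Rohrlich \cite{rohrlich} concern the representation spanned by $A(F)$ and not the lattice. For unit groups, on the other hand, Kataoka and Ozaki \cite{ko} have recently constructed unramified $G$-extensions with prescribed $\ZpG$-structure up to free summands, when $p$ is odd and $G$ is a $p$-group.

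There are two easy ways to produce lattices of points, and neither answers our question. One can twist an elliptic curve by a lattice $L$, but the dimension of the resulting abelian variety is the rank of $L$. Or one can keep $A$ fixed and use Hilbert's irreducibility theorem to embed $L$ in some $A(F)$. This says nothing about direct summands, since every lattice is a saturated sublattice of a free $\ZG$-module. As far as we know, it was an open problem, for every $A$, whether there are $G$ and $p$ for which infinitely many indecomposable lattices occur.

We show that, with $A$ fixed, the following statements hold without any hypothesis on $A$, $G$ or $p$:
\begin{itemize}
\item every $\ZG$-lattice is a direct summand of some $A(F)$, and $F/k$ can be taken to be unramified and split at all places of bad reduction (see Theorem \ref{main});
\item every indecomposable $\ZpG$-lattice occurs in some $\Zp\otimes A(F)$, so that the only finiteness statements valid for all $F/k$ are those forced by representation theory (see Corollaries \ref{padic} and \ref{finite type});
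\item for every lattice $L$, the groups $H^1(J,L)$ attached to the subgroups $J$ of $G$ embed compatibly in the Tate-Shafarevich groups of $A$ over the intermediate fields of some $F/k$ (see Corollary \ref{sha}).
\end{itemize}

Our starting point is that Tate cohomology detects direct summands. A saturated lattice of points splits off as soon as finitely many homomorphisms fail to be traces, that is, as soon as finitely many torsors under abelian varieties have no rational point. We first arrange a cohomological form of this over a curve whose field of constants has procyclic Galois group. Duality on the curve then provides a Brauer class on each family of torsors, ramified along a single fibre, and the reciprocity law shows that suitable closed fibres have no points. The evaluation of a ramified Brauer class at points which meet its ramification divisor transversally is an idea of Harari \cite[\S 2]{harari}. For an earlier construction of algebraic families of torsors with a Brauer-Manin obstruction see Colliot-Th\'el\`ene and Poonen \cite{ctp}.

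Section \ref{statements} contains the precise statements. The splitting criterion and the obstruction are developed in Section \ref{tools} and are applied in Section \ref{proofs}. We close with some examples in Section \ref{examples}.

\subsection{Notations and setting}

Throughout, $K$ is a number field, $A$ is a non-zero abelian variety over $K$ and $G$ is a finite group. By a $G$-extension we mean a Galois extension of number fields $F/k$ with $K\subseteq k$, together with an isomorphism $\Gal(F/k)\cong G$. We write $G_K=\Gal(\overline K/K)$, and $\chi_p$ for the $p$-adic cyclotomic character. A bar over a $K$-scheme denotes base change to $\overline K$. Cohomology of schemes is \'etale cohomology. The Tate module of $A$ is $T_pA$, and $V_pA=\QQ_p\otimes T_pA$.

A $\ZG$-lattice is a $\ZG$-module which is free of finite rank over $\ZZ$, and similarly for $\ZpG$. For a module $M$ we put $M_p=\Zp\otimes M$ and $M_\tf=M/M_\tor$. For $\ZG$-modules $L$ and $M$, the group $\Hom(L,M)$ of additive maps carries the conjugation action of $G$, with invariants $\Hom_G(L,M)$. We call a homomorphism a \emph{trace} if it has the form $\Tr(b)=\sum_{\sigma\in G}\sigma b\sigma^{-1}$ with $b\in\Hom(L,M)$. Thus the Tate cohomology group $\Hh^0(G,\Hom(L,M))$ is the quotient of $\Hom_G(L,M)$ by the traces.

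\section{Statement of the main results}\label{statements}

\begin{thm}\label{main}
Let $L$ be a $\ZG$-lattice and $\Sigma$ a finite set of places of $K$. There are infinitely many $G$-extensions $F/k$, all with the same degree $[k:K]$, such that
\begin{itemize}
\item[(i)] $F/k$ is unramified at every place, and the places of $k$ above $\Sigma$ split completely in $F$;
\item[(ii)] $L$ is isomorphic to a direct summand of the $\ZG$-module $A(F)$.
\end{itemize}
\end{thm}

\begin{remarks}
(i) We do not assume that any Tate-Shafarevich group is finite.

(ii) The field $k$ depends on $L$. The same statement for a fixed $k$ would imply that $A$ has unbounded rank over the $G$-extensions of $k$. For $|G|=2$ this is the open problem of whether ranks are unbounded among the quadratic twists of $A$.

(iii) We do not determine the complementary summand, and in particular we give no upper bound for the rank of $A(F)$. In this respect the theorem is less precise than the result of \cite{ko} for units. On the other hand it applies to all finite groups, and over $\ZZ$ as well as over $\Zp$.
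\end{remarks}

A $\ZpG$-lattice need not be the completion of a $\ZG$-lattice, but this causes no difficulty.

\begin{cor}\label{padic}
Let $p$ be a prime. Every $\ZpG$-lattice is a direct summand of $A(F)_p$ for infinitely many $G$-extensions $F/k$ which satisfy Theorem \ref{main}(i).
\end{cor}

We can therefore say exactly when a finiteness theorem holds without arithmetic hypotheses on $F/k$.

\begin{cor}\label{finite type}
Let $\mathcal I$ be the set of isomorphism classes of indecomposable $\ZpG$-lattices which are direct summands of $A(F)_p$ for some $G$-extension $F/k$. The following are equivalent.
\begin{itemize}
\item[(i)] The set $\mathcal I$ is finite.
\item[(ii)] The lattices in $\mathcal I$ have bounded rank.
\item[(iii)] The Sylow $p$-subgroups of $G$ are cyclic of order at most $p^2$.
\end{itemize}
The same is true if one only allows extensions which satisfy Theorem \ref{main}(i).
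\end{cor}

Because our extensions are unramified, the cohomology of the prescribed lattice is visible in Tate-Shafarevich groups.

\begin{cor}\label{sha}
Suppose that $\Sigma$ contains the places of bad reduction of $A$, and let $F/k$ be as in Theorem \ref{main}. For every subgroup $J$ of $G$, the group $H^1(J,L)$ is a direct summand of the kernel of $\Sha(A_{F^J})\to\Sha(A_F)$. These embeddings commute with restriction and corestriction.
\end{cor}

The extensions in Theorem \ref{main} will be fibres of a covering of curves. To describe it we attach to $L$ the abelian variety $Y=\Hom(L,A)$. This is a power of $A$, and $G$ acts on it by $(\sigma y)(l)=y(\sigma^{-1}l)$. If $Z$ is a $K$-scheme with an action of $G$, then an equivariant morphism $f\colon Z\to Y$ is the same thing as a homomorphism of $\ZG$-modules $L\to A(Z)$, which we also denote by $f$.

\begin{prop}\label{curve}
Suppose that $L\neq0$. Over some finite extension of $K$ there are a smooth, projective, geometrically connected curve $Z$ with a free action of $G$ and an equivariant morphism $f\colon Z\to Y$ such that
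\begin{itemize}
\item[(i)] $f$ induces a surjection $\pi_1(\overline Z)\to\pi_1(\overline Y)$;
\item[(ii)] the identity component $Q$ of the kernel of $f_*\colon\mathrm{Jac}(Z)\to Y$ satisfies $\Hom_{\overline K}(Q,A)=0$.
\end{itemize}
\end{prop}

\section{Direct summands and Brauer-Manin obstructions}\label{tools}

\subsection{A splitting criterion}

\begin{lem}\label{criterion}
Let $a\colon L\to M$ be a homomorphism from a $\ZG$-lattice to a finitely generated $\ZG$-module. Let $B$ be a submodule of $M_\tor$ which contains its $p$-primary part for every $p$ dividing $|G|$. Assume the following.
\begin{itemize}
\item[(a)] The map $L\to M_\tf$ is injective, and is injective modulo every prime dividing $|G|$.
\item[(b)] If $u\in\End_G(L)$ is not a trace and $\tau\in\Hom_G(L,B)$, then $au+\tau$ is not a trace.
\end{itemize}
Then $M$ has a direct summand isomorphic to a lattice $L'$ which contains $L$ with finite index prime to $|G|$.
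\end{lem}

\begin{proof}
We regard $L$ as a sublattice of $N=M_\tf$ and let $\iota\colon L'\to N$ be the inclusion of its saturation. By (a), the index $n=[L':L]$ is prime to $|G|$.

We claim that the map
\begin{equation}\label{tate}
\Hh^0(G,\End(L))\longrightarrow\Hh^0(G,\Hom(L,N))
\end{equation}
is injective. If $u$ represents a class in the kernel, then there is $b\in\Hom(L,M)$ such that $\Tr(b)-au$ lies in $\Hom_G(L,M_\tor)$. Write this element as $\tau+\tau'$, where $\tau$ has values in $B$ and $\tau'$ has order prime to $|G|$. Then $\tau'$ is a trace, and hence so is $au+\tau$. By (b), $u$ is a trace.

Inverting $n$ does not change Tate cohomology, so (\ref{tate}) remains injective when $L$ is replaced by $L'$. For every lattice $\Lambda$ the pairing
\[
\Hh^0(G,\Lambda)\times\Hh^0(G,\Hom(\Lambda,\ZZ))\longrightarrow\ZZ/|G|\ZZ
\]
is perfect \cite[(3.1.2)]{nsw}. On passing to duals we find that composition with $\iota$ maps $\Hh^0(G,\Hom(N,L'))$ onto $\Hh^0(G,\End(L'))$. Thus $1=r\iota+\Tr(w)$ for some $r\in\Hom_G(N,L')$ and $w\in\End(L')$. As $L'$ is saturated, there is an additive map $s\colon N\to L'$ with $s\iota=1$. Then $r+\Tr(ws)$ is an equivariant left inverse of $\iota$.

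It remains to lift $\iota$ to an equivariant map $L'\to M$. The obstruction lies in $H^1(G,\Hom(L',M_\tor))$ and so is killed by $|G|$. It is also killed by $n$, because $x\mapsto a(nx)$ lifts $n\iota$. It therefore vanishes.
\end{proof}

The passage from $L$ to $L'$ is made harmless by adding free summands. The following is a special case of the results of Roiter and Jacobinski in \cite[\S 31]{cr}; we include the proof.

\begin{lem}\label{genus}
Let $L_0$ be a $\ZG$-lattice of $\ZZ$-rank $r$, and let $L'$ be a lattice which contains $L_0\oplus\ZG^r$ with finite index $n$ prime to $|G|$. Then $L_0$ is isomorphic to a direct summand of $L'$.
\end{lem}

\begin{proof}
Put $L_1=L'\cap\QQ L_0$ and $I=L'/L_1$. Then $I_p\cong\ZpG^r$ for all $p$. This is clear if $p$ divides $|G|$, and otherwise holds because $\ZpG$ is a maximal order. So $I$ is projective, $L'\cong L_1\oplus I$, and $I/nI\cong(\ZZ/n\ZZ)[G]^r$. In particular there is a surjection of $I$ onto $T=L_0/nL_1$, since $T$ is killed by $n$ and has $r$ generators.

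Let $\Pi=L_0\times_TI$. The surjection $\Pi\to I$ splits and has kernel $nL_1$, so $\Pi\cong L'$. The class of the surjection $\Pi\to L_0$ is killed by $|G|$, as $L_0$ is a lattice, and by $n$, as $x\mapsto(nx,0)$ maps $L_0$ into $\Pi$. Hence this surjection splits too.
\end{proof}

\subsection{Fibres without rational points}\label{obstruction section}

In this subsection $K$ is totally imaginary and $C$ is a smooth, projective, geometrically connected curve over $K$. We are given a point $\infty\in C(K)$ and a function $\varphi\colon C\to\PP^1$ of degree $m\geq1$ whose only pole is $\infty$, and we put $U=C\setminus\varphi^{-1}(0)$. We are also given $g\in G_K$. We write $\Gamma$ for the closed subgroup which it generates and $\Omega$ for the fixed field of $\Gamma$.

\begin{defn}\label{obstructed}
A smooth proper morphism $\pi\colon X\to C$ is \emph{obstructed} if there are
\begin{itemize}
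\item a power $n$ of a prime $p$ such that $\chi_p(g)$ has infinite order,
\item a locally constant sheaf $\calF$ of finite free $\ZZ/n\ZZ$-modules on $U_\Omega$, and
\item a non-zero class $\xi\in H^2(U_\Omega,\calF)$ whose pullback to $\pi^{-1}(U)_\Omega$ is zero.
\end{itemize}
\end{defn}

\begin{prop}\label{obstruction}
Let finitely many obstructed morphisms $X_i\to C$ be given. There is a number field $E$ with $K\subseteq E\subseteq\Omega$ such that, for every sufficiently large finite set $S$ of finite places of $E$, infinitely many finite places $\frq\notin S$ have the following property. Suppose that $t\in E$ satisfies
\begin{itemize}
\item[(T1)] $t$ is sufficiently close to $0$ at each place in $S$;
\item[(T2)] $t$ has valuation $-1$ at $\frq$ and is integral at all other finite places;
\item[(T3)] the fibre of $\varphi\colon C_E\to\PP^1_E$ over $t$ is the spectrum of a field $k$.
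\end{itemize}
Then no $X_i$ has a $k$-point lying over the resulting point of $C(k)$.
\end{prop}

\begin{proof}
We first attach a Brauer class to a single obstructed morphism $\pi\colon X\to C$. Let $n$, $p$, $\calF$ and $\xi$ be as in Definition \ref{obstructed}, and put $\calF^D=\mathcal{H}om(\calF,\mu_n)$.

The pro-$p$ part of the procyclic group $\Gamma$ is $\Zp$. So for a finite $\Gamma$-module $M$ killed by $n$ we have $H^i(\Gamma,M)=0$ for $i\geq2$, and evaluation at $g$ identifies $H^1(\Gamma,M)$ with the coinvariants $M_\Gamma$. Since $U$ is an affine curve, the Hochschild-Serre spectral sequence gives
\begin{gather*}
H^2(U_\Omega,\calF)=H^1(\overline U,\calF)_\Gamma,\qquad
H^1_c(U_\Omega,\calF^D)=H^1_c(\overline U,\calF^D)^\Gamma,\\
H^3_c(U_\Omega,\mu_n)=H^1(\Gamma,H^2_c(\overline U,\mu_n))=H^1(\Omega,\ZZ/n\ZZ).
\end{gather*}
By Poincar\'e duality on $\overline U$ \cite[VI.11]{milne}, the first two groups are dual under the cup product. Hence there is $y\in H^1_c(U_\Omega,\calF^D)$ with $\xi\cup y\neq0$. The class of the point $\infty\in U(K)$ generates $H^2_c(\overline U,\mu_n)$. Therefore $\xi\cup y$ is the image, under the Gysin map at $\infty$, of a character
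\[
\psi\in H^1(\Omega,\ZZ/n\ZZ)\quad\text{with}\quad\psi(g)\neq0.
\]

Let $X_0$ and $X_\infty$ be the inverse images in $X$ of $\varphi^{-1}(0)$ and of the point $\infty$. Put $X^\circ=X\setminus X_\infty$, and let $j$ be the inclusion of $X\setminus X_0$ in $X$. Purity for the smooth divisor $X_\infty$, which does not meet $X_0$, gives an exact sequence
\[
H^2(X^\circ_\Omega,j_!\mu_n)\longrightarrow H^1(X_{\infty,\Omega},\ZZ/n\ZZ)\longrightarrow H^3(X_\Omega,j_!\mu_n).
\]
Gysin maps commute with smooth pullback, so the second arrow sends $\pi^*\psi$ to $\pi^*\xi\cup\pi^*y=0$. We choose a preimage of $\pi^*\psi$ and let $\beta$ be its image in $H^2(X^\circ_\Omega,\mu_n)$. Then
\begin{itemize}
\item[(B1)] the residue of $\beta$ along $X_\infty$ is the pullback of $\psi$.
\end{itemize}
Moreover, $\beta$ restricts to zero on $X_0$. The morphism $\varphi\pi\colon X^\circ\to\mathbb A^1$ is proper, with fibre $X_0$ over $0$. By proper base change over the henselisation of $\mathbb A^1_\Omega$ at $0$ \cite[XII.5.5]{sga4} we conclude that
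\begin{itemize}
\item[(B2)] there is an \'etale morphism $V\to\mathbb A^1$, with a rational point above $0$, such that $\beta$ vanishes on $X^\circ\times_{\mathbb A^1}V$.
\end{itemize}

We carry out this construction for every $X_i$. Cohomology commutes with the relevant inverse limits of schemes, so all the data $(\beta_i,\psi_i,V_i)$, together with (B1) and (B2), descend to a number field $E\subseteq\Omega$ containing $K$. For the same reason, if $S$ is large enough then the following hold over the ring $R$ of $S$-integers of $E$.
\begin{itemize}
\item Each $n_i$ is invertible in $R$, and $C$ has a smooth proper model $\calC$.
\item The function $\varphi$ extends to a finite morphism $\calC\to\PP^1_R$ whose polar divisor is $m$ times the section $\infty$.
\item Each $X_i$ extends to a smooth proper $\calC$-scheme $\calX_i$.
\item Each $\psi_i$ extends to $\Spec R$, each $\beta_i$ extends to $\calX_i\setminus\calX_{i,\infty}$, and (B1) holds along $\calX_{i,\infty}$.
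\end{itemize}
As $g\in G_E$, Chebotarev's theorem provides infinitely many $\frq\notin S$ such that $\psi_i(\Fr_\frq)=\psi_i(g)\neq0$ for all $i$.

Now let $t$ satisfy (T1)--(T3), and suppose that one of the $X_i$ has a $k$-point $x$ over the given point of $C(k)$. We drop the index $i$ and compute the local invariants of $\beta(x)\in\mathrm{Br}(k)$. The archimedean places of $k$ are complex and contribute nothing. Let $w$ be a finite place of $k$, and $v$ the place of $E$ below it.

Suppose that $v\in S$. By the implicit function theorem, the image of $V(E_v)$ in $E_v$ contains a neighbourhood of $0$, and (T1) is the requirement that $t$ lies in it. By (B2), the invariant at $w$ is zero.

Suppose that $v\notin S$. By properness, $x$ extends to a point of $\calX$ with values in the valuation ring $\calO_w$ of $k_w$. If $v\neq\frq$ then $t$ is integral at $w$, so this point avoids $\calX_\infty$. The invariant is again zero, since $\mathrm{Br}(\calO_w)=0$.

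Finally suppose that $v=\frq$, and let $\mu_w$ be the multiplicity with which the $\calO_w$-point meets $\calX_\infty$. Write $e_w$ and $f_w$ for the ramification index and residue degree of $w$ over $\frq$. By (T2) we have $m\mu_w=-w(t)=e_w$, while $\sum_{w\mid\frq}e_wf_w=[k:E]=m$. So there is only one such $w$, and it has
\begin{equation}\label{ramified}
e_w=m,\qquad f_w=1,\qquad\mu_w=1.
\end{equation}
The point is thus transversal to $\calX_\infty$. By (B1), the residue of $\beta(x)$ at $w$ is the restriction of $\psi$ to the residue field of $\frq$. Hence the invariant at $w$ is $\pm\psi(\Fr_\frq)/n$, which is not zero.

We have shown that $\beta(x)$ has exactly one non-zero local invariant. This contradicts the reciprocity law for $\mathrm{Br}(k)$.
\end{proof}

\section{The proofs}\label{proofs}

\subsection{The proof of Proposition \ref{curve}}

We may work over $\overline K$. By the construction of Godeaux and Serre \cite[Prop.~15]{serre}, there is a smooth complete intersection surface $X$ on which $G$ acts freely. It is simply connected. The quotient $(Y\times X)/G$ is smooth and projective, and we cut it by successive general hyperplanes down to a smooth surface $W$. The inverse image $\widetilde W$ of $W$ is obtained from $Y\times X$ by taking successive smooth ample divisors. By the Lefschetz hyperplane theorem it is connected, and the projection $f\colon\widetilde W\to Y$ induces an isomorphism of fundamental groups.

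We choose a Lefschetz pencil of hyperplane sections of $W$ and pull it back to a pencil $(Z_s)_{s\in\PP^1}$ on $\widetilde W$. As $\widetilde W\to W$ is \'etale, the members of this pencil have at worst nodes, and its total space is the blow-up of $\widetilde W$ in finitely many points. Let $D\subseteq\PP^1$ be the open set over which the members are smooth. For a closed point $s\in D$, the curve $Z_s$ is a smooth ample divisor on $\widetilde W$ and is stable under $G$. It is therefore connected and satisfies (i).

Let $\eta$ be a geometric generic point of $D$ and $\ell$ a prime. The group $\pi_1(D)$ is topologically generated by the inertia groups at the points of $\PP^1\setminus D$. By the Picard-Lefschetz formula, these act unipotently on $H=H^1(Z_\eta,\QQ_\ell)$. They therefore act unipotently on the subspace
\[
\QQ_\ell\otimes\Hom(\mathrm{Jac}(Z_\eta),A_\eta)\subseteq\Hom(H^1(\overline A,\QQ_\ell),H).
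\]
But $\pi_1(D)$ acts on this subspace through a finite quotient, so it acts trivially. Consequently every homomorphism $h\colon\mathrm{Jac}(Z_\eta)\to A_\eta$ maps $H^1(\overline A,\QQ_\ell)$ into the invariants of $H$.

By Deligne's theorem of the fixed part \cite[4.1.1]{deligne}, these invariants come from the cohomology of the total space. Blowing up points does not change $H^1$, so they come from $H^1(\widetilde W,\QQ_\ell)=f^*H^1(\overline Y,\QQ_\ell)$. Hence $h$ factors, up to isogeny, through the surjection $f_*\colon\mathrm{Jac}(Z_\eta)\to Y_\eta$. This shows that $\Hom(\mathrm{Jac}(Z_\eta),A_\eta)$ has the same rank as $\Hom_{\overline K}(Y,A)$.

An abelian scheme over a smooth geometrically connected variety over a number field has a closed fibre with the same geometric endomorphism ring as the generic fibre (Noot \cite[Cor.~1.5]{noot}). We apply this to the product of $A$ with the relative Jacobian over $D$. We obtain a member $Z=Z_s$ for which $\Hom_{\overline K}(\mathrm{Jac}(Z),A)$ and $\Hom_{\overline K}(Y,A)$ have the same rank. Since $\mathrm{Jac}(Z)$ is isogenous to $Y\times Q$, this gives (ii). \qed

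\subsection{The proof of Theorem \ref{main}}\label{main proof}

We need a Galois automorphism which separates $Q$ from $A$. The argument with weights in the next lemma is known; compare Hui \cite[\S 4]{hui}.

\begin{lem}\label{generic}
Let $Q$ be an abelian variety over $K$ with $\Hom_{\overline K}(Q,A)=0$, and let $P$ be a finite set of primes. There is $g\in G_K$ such that, for every $p\in P$,
\begin{itemize}
\item[(i)] $g$ has no eigenvalue in common on $V_pQ$ and $V_pA$;
\item[(ii)] neither $1$ nor $\chi_p(g)$ is an eigenvalue of $g$ on $V_pA$;
\item[(iii)] $\chi_p(g)$ has infinite order.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mathbf G_p$ be the Zariski closure of the image of $G_K$ acting on $V_pQ\oplus V_pA$. After passing to an open subgroup of $G_K$ we may assume, for all $p\in P$, that $\mathbf G_p$ is connected and that $\chi_p$ has torsion-free image.

By Faltings \cite{faltings}, $\mathbf G_p$ is reductive, and $V_pQ$ and $V_pA$ have no common irreducible constituent over $\overline\QQ_p$. By Pink \cite[Cor.~5.11 and \S 4]{pink}, each constituent is minuscule: its weights form a single orbit under the Weyl group. Two such representations which share a weight have the same highest weight and are isomorphic. So $V_pQ$ and $V_pA$ have no common weight, and (i) defines a non-empty Zariski open subset of $\mathbf G_p$.

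By the Weil pairing, the eigenvalues of $g$ on $V_pA$ are permuted by $\alpha\mapsto\chi_p(g)/\alpha$ and have product $\chi_p(g)^{\dim A}$. Thus (ii) and (iii) follow from the conditions $\det(g-1\mid V_pA)\neq0$ and $\det(g\mid V_pA)\neq1$. These are Zariski open, and they hold for a Frobenius element at any place of good reduction prime to $p$.

Since $\mathbf G_p$ is connected, every non-empty open subset of $G_K$ has Zariski dense image in it. Each of our finitely many conditions therefore holds on a dense open subset of $G_K$.
\end{proof}

We now fix the data for the proof of the theorem. Let $L_0$ be the lattice to be realised. We may assume that its rank $r$ is positive, and from now on we put
\[
L=L_0\oplus\ZG^r.
\]
Let $P$ be the set of primes dividing $2|G|$, and $\nu$ their product.

We are free to replace $K$ by a finite extension. So we may assume that $K$ is totally imaginary, that $Z$ and $f$ as in Proposition \ref{curve} are defined over $K$, and that $C=Z/G$ has a rational point $\infty$. We write $q\colon Z\to C$ for the quotient map, which is \'etale. By Riemann-Roch there is a function $\varphi$ on $C$, of degree $m\geq2$, whose only pole is $\infty$. After adding a constant to $\varphi$ and enlarging $K$ again, we may assume that
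\begin{equation}\label{split fibre}
\text{the fibre of $\varphi q$ over $0$ is reduced and consists of $K$-rational points.}
\end{equation}
We put $U=C\setminus\varphi^{-1}(0)$ and $\widetilde U=q^{-1}(U)$.

Choose $g$ as in Lemma \ref{generic} and let $\Omega$ be its fixed field. By Lemma \ref{generic}(ii) the group
\[
B=\bigoplus_{p\in P}A(\Omega)[p^\infty]
\]
is finite. We replace $K$ by the subfield $K(B)$ of $\Omega$, so that $B\subseteq A(K)$. This does not affect the properties of $g$, and we are in the setting of \S\ref{obstruction section}.

Over $\Omega$, the lattice $L$ splits off even in cohomology. The groups with finite $p$-primary coefficients which occur below are finite, so we may define cohomology with $p$-adic coefficients as their inverse limit and retain the long exact sequences.

\begin{lem}\label{retraction}
Let $p\in P$, put $T=T_pA$, and let $\kappa\colon A(\widetilde U_\Omega)\to H^1(\widetilde U_\Omega,T)$ be the Kummer map. There is a homomorphism of $\ZpG$-modules
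\[
\rho\colon H^1(\widetilde U_\Omega,T)\longrightarrow L_p
\]
such that $\rho(\kappa(f(l)))=l$ for all $l\in L$.
\end{lem}

\begin{proof}
By (\ref{split fibre}), the cokernel of the injection $H^1(\overline Z,T)\to H^1(\widetilde U_{\overline K},T)$ embeds in a sum of copies of $T(-1)$. By Lemma \ref{generic}(ii) it has no non-zero $g$-invariants. Restriction to $\overline K$ therefore gives a map
\[
H^1(\widetilde U_\Omega,T)\longrightarrow H^1(\overline Z,T)^{g=1}=\Hom_{\Zp}(T_p\mathrm{Jac}(Z),T)^{g=1}.
\]
By Proposition \ref{curve}(i), the map $f_*\colon T_p\mathrm{Jac}(Z)\to T_pY$ is surjective. Its kernel is a lattice in $V_pQ$, and by Lemma \ref{generic}(i) every $g$-equivariant map to $T$ vanishes on this kernel. Since $T_pY=\Hom(L,T)$, we obtain
\[
\Hom_{\Zp}(T_p\mathrm{Jac}(Z),T)^{g=1}=\Hom_{\Zp}(T_pY,T)^{g=1}\subseteq L\otimes\End_{\Zp}(T).
\]
All these maps commute with $G$, which acts trivially on $\End_{\Zp}(T)$. The geometric Kummer class of a morphism $Z\to A$ is the map that it induces on Tate modules, so $\kappa(f(l))$ is sent to $l\otimes1$. To define $\rho$, compose with $1\otimes\lambda$, where $\lambda\colon\End_{\Zp}(T)\to\Zp$ is any linear form with $\lambda(1)=1$.
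\end{proof}

Next we write down the trace equations. Let $\calR$ be the Weil restriction of $Y\times Z$ along $q$. This is an abelian scheme over $C$ with an action of $G$, and for a $C$-scheme $C'$ one has
\[
\calR(C')=\Hom(L,A(Z\times_CC')).
\]
Locally for the \'etale topology, $\calR$ is a product of $|G|$ copies of $Y$ which $G$ permutes simply transitively. So the fixed scheme $\calR^G$ is an abelian scheme, and $\Tr\colon\calR\to\calR^G$ is smooth and surjective, with kernel an abelian scheme $\calK$.

Choose representatives $u\in\End_G(L)$ of the non-zero classes in the finite group $\Hh^0(G,\End(L))$. For each such $u$ and each $\tau\in\Hom_G(L,B)$, the homomorphism $fu+\tau\colon L\to A(Z)$ is a section of $\calR^G$. Its inverse image
\[
X_{u,\tau}=\Tr^{-1}(fu+\tau)\subseteq\calR
\]
is a torsor under $\calK$, and so is smooth and proper over $C$. There are finitely many pairs $(u,\tau)$.

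\begin{lem}\label{is obstructed}
Each morphism $X_{u,\tau}\to C$ is obstructed.
\end{lem}

\begin{proof}
There is a prime $p$ dividing $|G|$ such that $u$ is not a trace in $\End_{\Zp}(L_p)$. By Lemma \ref{generic}(iii), $\chi_p(g)$ has infinite order. Consider the exact sequence of lisse sheaves
\[
0\longrightarrow T_p\calK\longrightarrow T_p\calR\stackrel{\Tr}{\longrightarrow}T_p(\calR^G)\longrightarrow0.
\]
Let $c\in H^1(U_\Omega,T_p(\calR^G))$ be the Kummer class of $fu+\tau$, and let $\xi\in H^2(U_\Omega,T_p\calK)$ be its coboundary. After pullback to $X_{u,\tau}$ the section $fu+\tau$ lifts to $\calR$. So $c$ lifts as well, and the pullback of $\xi$ vanishes modulo every power of $p$.

Suppose that $\xi=0$. Then $c$ is the trace of an element $b$ of
\[
H^1(U_\Omega,T_p\calR)=\Hom(L,H^1(\widetilde U_\Omega,T_pA)).
\]
Mapping $c$ to this group by the inclusion $\calR^G\subseteq\calR$, we find that $\kappa\circ(fu+\tau)=\Tr(b)$. We apply the map $\rho$ of Lemma \ref{retraction}. It kills $\kappa\circ\tau$, as $L_p$ is torsion-free. Hence $u=\Tr(\rho b)$, contrary to the choice of $p$.

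So $\xi\neq0$, and its image in $H^2(U_\Omega,\calK[n])$ is non-zero for some power $n$ of $p$.
\end{proof}

We apply Proposition \ref{obstruction} to the $X_{u,\tau}$ and obtain a number field $E\subseteq\Omega$. We take $S$ large enough to contain the finite places above $\Sigma$ and to ensure that $q$ extends to an \'etale $G$-covering of a proper model of $C$ over the $S$-integers. Let $\frq$ be any of the places that the proposition provides. By (\ref{split fibre}) and the implicit function theorem, we may shrink the neighbourhoods in (T1) so that, for $v\in S$, the fibre of $\varphi q$ over $t$ consists of distinct $E_v$-rational points.

To choose $t$ we use one more covering. Let $e$ be the exponent of $B$, put $E'=E(A[\nu e])$, and let $Z'\to Z$ be the pullback along $f$ of multiplication by $\nu$ on $Y$. By Proposition \ref{curve}(i), the curve $Z'$ is geometrically connected, so $Z'_{E'}$ is integral.

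By the Chinese remainder theorem some $t_0\in E$ satisfies (T1) and (T2). If $d$ is a sufficiently divisible positive integer, then so does every element of $t_0+d\ZZ$. Every Hilbert subset of a number field contains infinitely many rational integers \cite[Ch.~9, \S\S 2--3]{lang}. We can therefore choose $t\in t_0+d\ZZ$ such that
\begin{equation}\label{hilbert}
\text{the fibre of $Z'_{E'}\to\PP^1_E$ over $t$ is the spectrum of a field.}
\end{equation}
The fibres of $C_E$ and $Z_E$ over $t$ are then the spectra of fields $k$ and $F$. So (T3) holds, $F/k$ is a $G$-extension, $[k:E]=m$, and $F$ is linearly disjoint from $E'$ over $E$.

We check claim (i) of the theorem. The archimedean places of $k$ are complex. The places of $k$ above $S$ split completely in $F$, by the choice of neighbourhoods. At any other place, the point $\Spec k\to C$ extends to an integral point of the proper model, so $F/k$ is unramified there.

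For claim (ii), we verify the hypotheses of Lemma \ref{criterion} for the specialisation $a\colon L\to A(F)$ of $f$.

We first determine the torsion. As $F\cap E'=E$, we have $A(F)[\nu e]=A(E)[\nu e]=B$, and this group is killed by $e$. It follows that $B$ contains $A(F)[p^\infty]$ for all $p\in P$. For these primes $B\subseteq pA[\nu e]$, and so
\begin{equation}\label{torsion}
A(F)_\tor\subseteq pA(FE').
\end{equation}

Now let $p\in P$ and $l\in L\setminus pL$. Let $Z_l\to Z$ be the pullback along $f(l)\colon Z\to A$ of multiplication by $p$. Evaluation at $l$ maps $Y[p]$ onto $A[p]$, so $Z_l$ is a quotient of the covering $Z'\to Z$. By (\ref{hilbert}), the fibre of $Z_l$ over $\Spec FE'$ is the spectrum of a field of degree $p^{2\dim A}>1$ over $FE'$. Hence $a(l)\notin pA(FE')$. By (\ref{torsion}), the image of $a(l)$ in $A(F)_\tf$ is not divisible by $p$. So $L\to A(F)_\tf$ is injective modulo every $p\in P$. As $P$ is not empty, this map is itself injective. This is hypothesis (a).

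Whether $au+\tau$ is a trace depends on $u$ only modulo traces, so it is enough to check hypothesis (b) for the chosen representatives. For these, a solution $b\in\Hom(L,A(F))$ of $\Tr(b)=au+\tau$ is precisely a $k$-point of $X_{u,\tau}$ over our point of $C(k)$. By Proposition \ref{obstruction} there is none.

Lemmas \ref{criterion} and \ref{genus} now show that $L_0$ is a direct summand of $A(F)$.

Finally, the degree $[k:E]=m\geq2$ does not depend on $\frq$, and by (\ref{ramified}) the place $\frq$ ramifies in $k$. (That computation uses only (T2), (T3) and the model of $\varphi$.) As $\frq$ varies we therefore obtain infinitely many fields $k$. \qed

\subsection{The proofs of Corollaries \ref{padic}, \ref{finite type} and \ref{sha}}

Let $\Lambda$ be a $\ZpG$-lattice. Since $\QQ_p[G]$ is semisimple, there is a lattice $\Lambda'$ such that $\Lambda\oplus\Lambda'$ is isomorphic to a submodule of finite index in $\ZpG^s$ for some $s$. The intersection $L$ of this submodule with $\ZG^s$ satisfies $L_p\cong\Lambda\oplus\Lambda'$. Corollary \ref{padic} follows by applying Theorem \ref{main} to $L$.

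By Corollary \ref{padic}, both versions of the set $\mathcal I$ consist of all indecomposable $\ZpG$-lattices. There are finitely many isomorphism classes of $\ZpG$-lattices of each rank, so (i) and (ii) of Corollary \ref{finite type} are equivalent. That $\ZpG$ has finitely many indecomposable lattices exactly when (iii) holds is the theorem of Heller, Reiner and Jones \cite[\S 33A]{cr}.

For Corollary \ref{sha}, inflation identifies $H^1(J,A(F))$ with the kernel of $H^1(F^J,A)\to H^1(F,A)$, compatibly with restriction and corestriction. Let $w$ be a place of $F$, with decomposition group $J_w$ in $J$. If $J_w$ is not trivial, then $w$ is finite and unramified over $F^J$, and $A$ has good reduction at the place below it. Hence $H^1(J_w,A(F_w))=0$ for every $w$, by \cite[I.3.8]{adt}. So $H^1(J,A(F))$ is the kernel of $\Sha(A_{F^J})\to\Sha(A_F)$. It has $H^1(J,L)$ as a direct summand by Theorem \ref{main}(ii). \qed

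\section{Examples}\label{examples}

In this section $\Sigma$ contains the places of bad reduction of $A$.

\subsection{The trivial lattice}

Let $G$ have prime order $p$. The smallest case of Theorem \ref{main} asks for a summand $\ZZ$ with trivial action, and it already shows why a global obstruction is needed. Let $x\in A(k)$ generate such a summand. Then $x$ is not the trace of a point of $A(F)$, since $1$ is not a trace in $\ZZ$.

However, $x$ is a trace locally at every place. This is clear at the places which split. At the others, $F/k$ is unramified and $A$ has good reduction, so the fibre of the trace over $x$ is a torsor under an abelian scheme over the valuation ring. It has a point by Lang's theorem and Hensel's lemma. The same argument shows that, for any $G$ and $L$, the fibres over $\Spec k$ of all the $X_{u,\tau}$ in \S\ref{main proof} violate the Hasse principle.

\subsection{Indecomposable summands of large rank}

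Let $G=\ZZ/p\ZZ\times\ZZ/p\ZZ$. The $j$-th term of the minimal free resolution of the trivial $\ZpG$-module $\Zp$ has rank $j+1$. The $j$-th syzygy $\Lambda_j$ is therefore an indecomposable lattice which needs $j+1$ generators. For odd $j\geq3$, dimension shifting and the K\"unneth formula give
\[
H^1(G,\Lambda_j)\cong\Hh^{1-j}(G,\Zp)\cong H_{j-2}(G,\ZZ)\cong(\ZZ/p\ZZ)^{(j+1)/2}.
\]

Take for $A$ the elliptic curve $y^2+y=x^3-x$ over $\QQ$, and $\Sigma=\{37\}$. For every prime $p$ and every odd $j\geq3$ there are then infinitely many unramified $G$-extensions $F/k$ such that $\Lambda_j$ is a direct summand of $A(F)_p$ and such that a subgroup $(\ZZ/p\ZZ)^{(j+1)/2}$ of $\Sha(A_k)$ becomes trivial over $F$. In particular, the $2$-adic Mordell-Weil groups of this one curve over biquadratic extensions have indecomposable summands of unbounded rank.

\end{document}
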